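\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cT}{\mathscr{T}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ext}{ext}

\title{Simple homotopy for flow categories}
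\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\begin{abstract}
We prove the conjecture of Lobb, Orson and Sch\"utz that framed flow categories with the same stable homotopy type are related by flow category moves. This was known in homological width at most three. We show moreover that, after stabilization and perturbation, every stable homotopy equivalence is induced by a sequence of elementary expansions followed by a sequence of elementary collapses. In particular the extended Whitney trick is a consequence of the other moves. The number of moves needed is linear in the number of objects, and only one additional grading is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A framed flow category $\cC$ consists of finitely many graded objects together with framed manifolds with corners $\M(x,y)$, which behave like the spaces of broken flowlines of a Morse function. A construction of Cohen--Jones--Segal \cite{CJS} turns these data into a stable homotopy type $\X(\cC)$. It is by this route that Lipshitz and Sarkar \cite{LS} refined Khovanov cohomology.

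Many framed flow categories have the same stable homotopy type. The work of Jones--Lobb--Sch\"utz \cite{JLS} and Lobb--Orson--Sch\"utz \cite{LOS18, LOS22} provides a list of four \emph{flow category moves} that preserve $\X(\cC)$: perturbation, stabilization, handle cancellation and the extended Whitney trick. The equivalence relation they generate is called \emph{move equivalence}. The basic question about this list is whether it is complete.

\begin{conjecture}[{\cite[Conjecture 6.4]{LOS18}, \cite[Conjecture 1.1]{LOS22}}]\label{conj:main}
Framed flow categories $\cC_1$ and $\cC_2$ with $\X(\cC_1)\simeq\X(\cC_2)$ are move equivalent.
\end{conjecture}

Lobb, Orson and Sch\"utz proved this for wedges of Moore spectra in two adjacent degrees \cite[Corollary 6.3]{LOS18}, and then in homological width at most three, that is, when homology and cohomology are supported in four consecutive degrees \cite[Theorem 1.2]{LOS22}. Their proof reduces a flow category to a normal form modelled on the classification of Baues and Hennes \cite{BH}. No comparable list of normal forms can be expected in greater width, where the classification of stable homotopy types is a wild problem \cite{Drozd}. We prove the conjecture in full, by an argument that uses no classification.

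\begin{theorem}\label{thm:main}
Two framed flow categories are move equivalent if and only if they have the same stable homotopy type.
\end{theorem}

\subsection{Elementary collapses}
\label{subsec:intro_collapses}
Only the simplest kind of handle cancellation is needed for the proof.

\begin{definition}\label{def:collapse}
Let $x,y$ be objects of a framed flow category $\cD$ with $|x|=|y|+1$. Suppose that $\M(x,y)$ is a single point, and that $\M(a,x)=\M(a,y)=\emptyset$ for every other object $a$. Deleting $x$ and $y$, while keeping all remaining moduli spaces with their immersions and framings, is called an \emph{elementary collapse}. The inverse operation is an \emph{elementary expansion}. We write $\cD\searrow\cC$ or $\cC\nearrow\cD$ if a finite sequence of elementary collapses leads from $\cD$ to $\cC$.
\end{definition}

Theorem \ref{thm:main} is a consequence of the following more precise statement.

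\begin{theorem}\label{thm:strong}
Let $m<n$ be integers. Let $\cC_1$ and $\cC_2$ be framed flow categories with $N$ objects in total, all of degree between $m$ and $n$. After stabilizing and perturbing $\cC_1$ and $\cC_2$, the following holds. For every stable homotopy equivalence $f\colon\X(\cC_1)\to\X(\cC_2)$ there is a framed flow category $\cD$ such that
\begin{enumerate}
\item $\cC_1\nearrow\cD\searrow\cC_2$;
\item the inclusions $i_1\colon\X(\cC_1)\to\X(\cD)$ and $i_2\colon\X(\cC_2)\to\X(\cD)$ satisfy $i_2\circ f\simeq i_1$;
\item all objects of $\cD$ have degree between $m$ and $n+1$;
\item $\cD$ has at most $1544N$ objects, so at most $1544N$ expansions and collapses occur in \textup{(1)}.
\end{enumerate}
\end{theorem}

Thus the extended Whitney trick can be dropped from the list of moves. The degree $n+1$ in (3) cannot be lowered, and the bound in (4) has the optimal order of growth (Section \ref{sec:sharp}). We have not tried to make the constant small. The proof chooses null-homotopies and transverse approximations, so unlike the method of \cite{LOS22} it is not a procedure for computing by hand.

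\subsection{A rough idea of the proof}
\label{subsec:rough_idea}
The model for Theorem \ref{thm:strong} is Whitehead's theorem that a homotopy equivalence of finite simply connected complexes is simple \cite{Whitehead}, together with Wall's control of the dimensions of the cells involved \cite{WallFormal}. One cannot just quote these results. An arbitrary elementary collapse of CW complexes does not come from a collapse of flow categories, and we must end with the given moduli spaces of $\cC_1$ and $\cC_2$, whose attaching maps matter on the nose.

We therefore leave the moduli spaces of $\cC_1$ and $\cC_2$ untouched, and build $\cD$ from $\cC_1\sqcup\cC_2$ by adding objects. The geometric step is to show that a new object can be added along any prescribed attaching map, with as few points in its $0$-dimensional moduli spaces as homology permits. When collapses are performed from the top degree downwards, only $0$-dimensional moduli spaces can obstruct them. What remains is therefore a problem about based chain complexes over $\Z$. The linear bound comes from the bounded generation of $\SL_3(\Z)$, due to Carter and Keller \cite{CK}.

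The geometric step is a relative Pontryagin--Thom construction with corners. The correspondence between framed manifolds with corners and attaching maps goes back to \cite{CJS}, and was developed by Laures \cite{Laures} and Cohen \cite{Cohen}. That every finite complex comes from some flow category is \cite[Proposition 5.6]{LOS22}, where it is proved by Morse theory. Abouzaid and Blumberg \cite[Proposition 1.10]{AB} show that framed flow categories and flow bimodules form a model for the $\infty$-category of spectra, and Hedenlund and Oldervoll \cite{HO} extend this to other tangential structures. The equivalences in these two papers are invertible bimodules and not sequences of moves, and we make no use of their results.

\subsection{Plan of the paper}
\label{subsec:plan}
Section \ref{sec:flow} fixes notation for flow categories and their CW complexes, and gives a criterion for collapsing. Section \ref{sec:attach} contains the geometric step and Section \ref{sec:chain} the algebraic one. They are combined in Section \ref{sec:proof}. In Section \ref{sec:sharp} we record some consequences and discuss the sharpness of the bounds.

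\section{Flow categories and their CW complexes}
\label{sec:flow}

Spaces, maps and homotopies are pointed. We write $U^+$ for the one-point compactification of $U$, based at $\infty$, and $\{X,X'\}$ for the group of stable homotopy classes of maps. Cellular chain complexes are reduced. We use the Freudenthal theorem in the following form: if $X'$ has no cells of dimension less than $c$ other than the basepoint and $\dim X\leq 2c-2$, then $[X,X']\to\{X,X'\}$ is a bijection.

\subsection{Framed flow categories}
\label{subsec:ffc}
Let $E=\R^a\times[0,\infty)^r$, with coordinates $t_i$ on the half-lines, faces $\partial_iE=\{t_i=0\}$ and boundary $\partial E=\bigcup_i\partial_iE$. A \emph{neat submanifold} of $E$ is a compact smooth submanifold with corners $M$, with faces $\partial_iM=M\cap\partial_iE$, such that $\partial/\partial t_i$ is tangent to $M$ along $\partial_iM$. A \emph{framing} of $M$ is a smoothly varying ordered basis $\varphi_1,\dots,\varphi_q$ of the orthogonal complement of $TM$.\footnote{If orthonormal framings are preferred, apply the Gram--Schmidt process, which is compatible with products and with restriction to faces.} It restricts to a framing of $\partial_iM$ in $\partial_iE$.

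Fix integers $A<B$ and a tuple $\mathbf{d}=(d_A,\dots,d_{B-1})$. \emph{We assume throughout that $d_j\geq2$ for all $j$.} Write $d_{j:k}=d_j+\dots+d_{k-1}$, and for $A\leq j<k\leq B$ let
\[
\E[j:k]=\R^{d_j}\times[0,\infty)\times\R^{d_{j+1}}\times\dots\times[0,\infty)\times\R^{d_{k-1}},
\]
with coordinates $(v_j,t_{j+1},v_{j+1},\dots,t_{k-1},v_{k-1})$. For $j<i<k$ we have $\partial_i\E[j:k]=\E[j:i]\times\{0\}\times\E[i:k]$.

\begin{definition}\label{def:embedded}
An \emph{embedded flow category} $\cC$ consists of a finite set $\Ob(\cC)$ with a grading $|\cdot|\colon\Ob(\cC)\to\{A,\dots,B\}$ and, whenever $|x|=k>j=|y|$, a framed neat submanifold $\M(x,y)\subset\E[j:k]$ of codimension $d_{j:k}$. Moduli spaces lying in the same $\E[j:k]$ are required to be disjoint, and for $j<i<k$ we require an equality of framed submanifolds
\begin{equation}\label{eq:faces}
\M(x,y)\cap\partial_i\E[j:k]=\coprod_{|z|=i}\M(z,y)\times\{0\}\times\M(x,z).
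\end{equation}
We put $\M(x,y)=\emptyset$ if $|x|\leq|y|$, and write $\Ob_j$ for the set of objects of degree $j$.
\end{definition}

This is the same thing as a framed flow category in the sense of \cite[\S2.1]{LOS22} whose neat immersion is a neat embedding. Composition is $(p,p')\mapsto(p,0,p')$, and its associativity and compatibility with faces are automatic. Stabilization increases the $d_j$, and perturbation is a smooth deformation of the framed neat immersion. These two moves make any framed flow category embedded \cite[\S3.1]{LOS22}. Entries of $\mathbf{d}$ outside the range occupied by the objects play no role, so $[A,B]$ may be enlarged freely.

A full subcategory $\cC$ of $\cD$ is \emph{closed} if $\M(a,b)=\emptyset$ whenever $a$ lies in $\cC$ and $b$ does not. Subcategories always carry the restricted embeddings and framings.

\subsection{The Cohen--Jones--Segal construction}
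\label{subsec:cjs}
Let $\varepsilon>0$ be small and let $J=(-\varepsilon,\varepsilon)$. For a framed neat submanifold $M\subset E$ of codimension $q$, the map $(p,s)\mapsto p+\sum_l s_l\varphi_l(p)$ identifies $M\times J^q$ with an open tube around $M$. This tube meets $\partial_iE$ exactly in the tube around $\partial_iM$, because the $t_i$-component of each $\varphi_l$ vanishes on $\partial_iM$ and so is a smooth multiple of $t_i$. If the components of $M$ are labelled by elements of a finite set $O$, we get the \emph{Thom map}
\[
E^+\to(O\times J^q)^+.
\]
It sends the point $(p,s)$ of the tube to $(y,s)$, where $y$ is the label of $p$, and all other points to $\infty$.

For an embedded flow category $\cC$ and $|x|=k>j$, let
\[
\theta_{x,j}\colon\E[j:k]^+\to(\Ob_j\times J^{d_{j:k}})^+
\]
be the Thom map of $\coprod_{|y|=j}\M(x,y)$. By \eqref{eq:faces}, on the face $\partial_i\E[j:k]$ we have
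\begin{equation}\label{eq:thom}
\theta_{x,j}(u,0,u')=\begin{cases}(y,s,s')&\text{if $\theta_{x,i}(u')=(z,s')$ and $\theta_{z,j}(u)=(y,s)$,}\\ \infty&\text{if there are no such $z$ and $y$.}\end{cases}
\end{equation}

Let $P[j:k]=[0,\infty)\times\E[j:k]$, with first coordinate $t_j$, and let $P[k:k]$ be a point. To an object $x$ of degree $k$ assign the cell $U(x)^+$, where
\[
U(x)=P[A:k]\times J^{d_{k:B}}.
\]
It has dimension $\Delta+k$, where $\Delta=d_{A:B}-A$. A point of the face $t_i=0$ of $U(x)$ has the form $(w,0,u,s')$ with $w\in P[A:i]$ and $u\in\E[i:k]$. Glue it to $(w,s,s')\in U(y)$ if $\theta_{x,i}(u)=(y,s)$, and to the basepoint if $\theta_{x,i}(u)=\infty$. By \eqref{eq:thom} these rules are consistent on intersections of faces. The result is a CW complex $|\cC|$, and
\[
\X(\cC)=\Sigma^{-\Delta}\Sigma^\infty|\cC|.
\]
This is the construction of \cite[Definition 3.23]{LS}, recalled in \cite[\S2.1]{JLS}. The only difference is that the large intervals $(-R,R)$ and $[0,R)$ used there have been rescaled to $\R$ and $[0,\infty)$. The stable homotopy type does not depend on the auxiliary choices, and is preserved by stabilization and perturbation \cite[Lemmas 3.25, 3.26]{LS}.

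Closed subcategories give subcomplexes. Apart from the basepoint, the cells of $|\cC|$ have dimension at least $d_{A:B}\geq2(B-A)$. Hence all skeleta are simply connected, and maps into them from complexes of dimension at most $\Delta+B-1$ are in the Freudenthal range.

Adding objects may force us to replace $\varepsilon$ by some $\varepsilon'<\varepsilon$. The maps $J^+\to((-\varepsilon',\varepsilon'))^+$ that send the complement of the smaller interval to $\infty$ intertwine the Thom maps for $\varepsilon$ and for $\varepsilon'$. They therefore induce a cellular map from the old $|\cC|$ to the new one, which is the identity on cellular chains. It is a homotopy equivalence on every skeleton, and is natural for inclusions of closed subcategories. We denote all such \emph{shrinking maps} by $\kappa$.

\subsection{Collapsing}
\label{subsec:collapsing}
An elementary collapse is a handle cancellation. Indeed, cancelling $x$ against $y$ replaces $\M(a,b)$ by its union with $\M(x,b)\times\M(a,y)$, see \cite[\S3.2]{LOS22}, and in Definition \ref{def:collapse} all these products are empty. In this situation the cancellation of \cite[Theorem 2.17]{JLS} also leaves the remaining embeddings and framings unchanged. This is observed at the end of \cite[\S3.1]{LOS18}, where it is used to construct handle slides.

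Let $C_*(\cC)$ be the cellular chain complex of $|\cC|$, shifted down by $\Delta$. After orienting the cells it has basis $\Ob(\cC)$, and the coefficient of $y$ in $\partial x$ is a signed count of the points of $\M(x,y)$. The choice of orientations will never matter.

\begin{definition}
An object $x$ is \emph{tight} if, for every $y$ of degree $|x|-1$, the number of points of $\M(x,y)$ is the absolute value of the coefficient of $y$ in $\partial x$.
\end{definition}

A \emph{based complex} is a chain complex of free abelian groups with a finite homogeneous basis, and a \emph{based subcomplex} is a subcomplex spanned by part of that basis.

\begin{definition}\label{def:scheme}
Let $C$ be a based subcomplex of $G$. A \emph{collapsing scheme} for $(G,C)$ is a partition of the basis elements outside $C$ into pairs $(x_1,y_1),\dots,(x_l,y_l)$ such that, in $\partial x_a$, the coefficient of $y_a$ is $\pm1$ and the coefficient of $y_b$ is $0$ for all $b>a$. The $x_a$ are called the \emph{upper} elements of the scheme.
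\end{definition}

\begin{lemma}\label{lem:collapse}
Let $\cC$ be a closed subcategory of an embedded flow category $\cD$. If $(C_*(\cD),C_*(\cC))$ has a collapsing scheme whose upper elements are tight, then $\cD\searrow\cC$.
\end{lemma}

\begin{proof}
Delete the pairs in order of decreasing degree, and within each degree in order of decreasing index. Suppose that $(x_b,y_b)$ is next, with $|x_b|=k$. By tightness, $\M(x_b,y_b)$ is a point. Any other remaining object either lies in $\cC$, or has degree at most $k-1$, or is some $x_a$ of degree $k$ with $a<b$. In each case its moduli spaces to $x_b$ and $y_b$ are empty. The first case holds because $\cC$ is closed, the second for reasons of degree, and the third by tightness and Definition \ref{def:scheme}. So the deletion is an elementary collapse.
\end{proof}

\section{Attaching objects}
\label{sec:attach}

In this section we show that any CW complex obtained from $|\cC|$ by attaching cells can be realized by adding tight objects to $\cC$.

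\subsection{Framed manifolds with prescribed faces}
The next lemma is the Pontryagin--Thom theorem relative to a boundary with corners. We give the proof, since we need the faces to be exactly the prescribed ones and we do not assume them to be of product form near the corners.

\begin{lemma}\label{lem:fill}
Let $E=\R^a\times[0,\infty)^r$ with $r\geq1$, let $O$ be a finite set, and let $W=(O\times J^q)^+$. For $1\leq i\leq r$ let $N_i\subset\partial_iE$ be a framed neat submanifold of codimension $q$ labelled by $O$. Suppose that $N_i\cap\partial_lE=N_l\cap\partial_iE$ as labelled framed manifolds for all $i\neq l$, so that the Thom maps glue to a map $g\colon(\partial E)^+\to W$. Let $\Gamma\colon E^+\to W$ be a continuous extension of $g$.

Then there is a labelled framed neat submanifold $M\subset E$ with $\partial_iM=N_i$ for all $i$ whose Thom map, formed with a sufficiently small $\varepsilon'$, is homotopic to $\kappa\circ\Gamma$ relative to $(\partial E)^+$.
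\end{lemma}

\begin{proof}
Put $L=\bigcup_iN_i$ and $Z=O\times\{0\}\subset W$. Near the preimage of $Z$ we suppress the labels and regard maps to $W$ as maps to $\R^q$.

\emph{Step 1.} We construct a smooth map $h\colon V\to\R^q$, on a neighbourhood $V$ of $L$ in $E$, such that
\begin{equation}\label{eq:h}
h=g\ \text{ on }V\cap\partial E,\qquad \partial h/\partial t_i=0\ \text{ on }N_i\text{ for all }i.
\end{equation}
As $g$ vanishes on $L$, these conditions survive patching by a partition of unity. So it is enough to work near a point $p\in L$. Treating the $t_i$ that do not vanish at $p$ as Euclidean coordinates, we may assume that they all vanish there. Then $p$ lies in every $N_i$, and by neatness the framing at $p$ spans a subspace of $\R^a$, the same for all $i$. Choose orthogonal coordinates $(w,v)$ on $\R^a$ with $v\in\R^q$ along this subspace.

Near $p$, the manifold $N_i$ is the graph of a smooth function $v=\psi(w,t)$ on $\{t_i=0\}$, and these functions agree on intersections of faces. Neatness says that on $\{t_i=0\}$ we have $\partial\psi/\partial t_l=0$ wherever $t_l=0$, for $l\neq i$. On each face we can write
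\[
g(w,t,v)=\Lambda(w,t,v)\bigl(v-\psi(w,t)\bigr),\qquad
\Lambda=\int_0^1\frac{\partial g}{\partial v}\bigl(w,t,\psi+\tau(v-\psi)\bigr)\,d\tau,
\]
and the matrix-valued functions $\Lambda$ also agree on intersections of faces.

Let $\pi_I$ be the projection that sets $t_i=0$ for $i\in I$. If $u$ is a function on the union of the faces that is smooth on each of them, then
\[
\ext(u)=\sum_{\emptyset\neq I\subset\{1,\dots,r\}}(-1)^{|I|+1}\,u\circ\pi_I
\]
is a smooth extension of $u$. The derivative $\partial\ext(\psi)/\partial t_l$ vanishes on $\{t_l=0\}$: the terms with $l\in I$ do not depend on $t_l$, and the other terms have vanishing derivative by neatness. Hence $h=\ext(\Lambda)\,(v-\ext(\psi))$ satisfies \eqref{eq:h} near $p$.

\emph{Step 2.} The maps $\Gamma$ and $h$ agree on $V\cap\partial E$. By linear interpolation with a cut-off function, we may homotope $\Gamma$ relative to $(\partial E)^+$ so that it equals $h$ near $L$. Now $\Gamma^{-1}(Z)$ is compact and meets $\partial E$ only in $L$, and near $L$ the map $\Gamma$ is a smooth submersion on every stratum of $E$, because $g$ is. Apply smooth approximation and transversality in the interior of $E$. After a homotopy that is constant near $(\partial E)^+$, the map $\Gamma$ is smooth near $\Gamma^{-1}(Z)$ and transverse to $Z$.

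Let $M=\Gamma^{-1}(Z)$, with its evident labelling. Its faces are the $N_i$, and it is neat by \eqref{eq:h}. Frame it by the normal vectors that $d\Gamma$ sends to the standard basis. Along $N_i$ the normal space of $M$ in $E$ is the normal space of $N_i$ in $\partial_iE$, so this extends the given framings.

\emph{Step 3.} Let $\theta$ be the Thom map of $M$ for a small $\varepsilon'$, and continue to write $W$ for its target. The maps $\theta$ and $\kappa\Gamma$ agree on $(\partial E)^+$. Both have $M$ as the preimage of $Z$, and they have the same derivative along $M$. We finish as in \cite[\S7]{Milnor}. Linear interpolation sufficiently near $M$ creates no new preimages of $Z$, and makes the two maps agree on a closed tube around $M$. Outside the interior of this tube both take values in $W\setminus Z$. This space is a finite wedge of Euclidean spaces, hence an absolute retract. So the two maps are homotopic relative to the tube and to $(\partial E)^+$.
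\end{proof}

\subsection{Realizing an attaching map}

\begin{proposition}\label{prop:attach}
Let $\cC$ be an embedded flow category, let $A<k\leq B$, and let $\alpha$ be a map from $S^{\Delta+k-1}$ to the $(\Delta+k-1)$-skeleton of $|\cC|$. Then $\cC$ is a closed subcategory of an embedded flow category with one further object $x$, such that $|x|=k$, the object $x$ is tight, and the attaching map of its cell is homotopic to $\kappa\circ\alpha$ in the $(\Delta+k-1)$-skeleton.
\end{proposition}

\begin{proof}
We set $\M(a,x)=\emptyset$ for all $a$, and construct the $\M(x,y)$ by downward induction on $|y|$. Each step may shrink $\varepsilon$. Since $\kappa$ commutes with all the maps that we define, we suppress it.

\emph{A sequence of mapping cones.} For $A\leq j<k$, let $K_j$ be the CW complex of the full subcategory of $\cC$ on the objects of degrees $j,\dots,k-1$, formed with $(j,k)$ in place of $(A,B)$. Put
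\[
W_j=(\Ob_j\times J^{d_{j:k}})^+\subset K_j,\qquad S_j=(\partial P[j:k])^+.
\]
Then $W_j$ is a wedge of spheres of dimension $d_{j:k}$, the space $S_j$ is a sphere of dimension $d_{j:k}+k-j-1$, and $K_{k-1}=W_{k-1}$.

Let $j<k-1$. For $i>j$ we have $P[j:i]=[0,\infty)\times\R^{d_j}\times P[j+1:i]$. So each cell of $K_j$ outside $W_j$ is the cone on the $d_j$-fold suspension of the corresponding cell of $K_{j+1}$, with cone coordinate $t_j$. The gluings along faces $t_l=0$ with $l>j$ are those of $K_{j+1}$. The gluing along $t_j=0$ is a map
\[
\delta_j\colon S^{d_j}\wedge K_{j+1}\to W_j,
\]
given on the cell of an object $z$ by $(u,s')\mapsto(\theta_{z,j}(u),s')$, where $u\in\E[j:|z|]$. Therefore $K_j$ is the mapping cone of $\delta_j$. In the same way
\[
S_j=\E[j:k]^+\cup\Cone(S^{d_j}\wedge S_{j+1}),
\]
where $\E[j:k]^+$ is a ball with boundary $(\partial\E[j:k])^+=S^{d_j}\wedge S_{j+1}$. Collapsing $W_j$, and collapsing this ball, give maps
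\[
\rho\colon K_j\to S^{1+d_j}\wedge K_{j+1},\qquad\sigma\colon S_j\to S^{1+d_j}\wedge S_{j+1},
\]
and $\sigma$ is a homotopy equivalence.

The $(\Delta+k-1)$-skeleton of $|\cC|$ is $K_A\wedge(J^{d_{k:B}})^+$, and the boundary of the cell of $x$ will be $S_A\wedge(J^{d_{k:B}})^+$. So $\alpha$ desuspends to a stable class $\alpha_A\in\{S_A,K_A\}$. Define $\alpha_j\in\{S_j,K_j\}$ for increasing $j$ by
\begin{equation}\label{eq:alpha}
\rho\circ\alpha_j=(\id\wedge\alpha_{j+1})\circ\sigma.
\end{equation}

\emph{The induction.} By a \emph{$j$-system} we mean a choice of disjoint framed neat submanifolds $\M(x,y)$, for all $y$ with $j\leq|y|<k$, satisfying \eqref{eq:faces}. The gluing rules of Section \ref{subsec:cjs} associate to it an attaching map $a_j\colon S_j\to K_j$. We show that for each $j$ there is a $j$-system with $[a_j]=\alpha_j$.

For $j=k-1$, the class $\alpha_{k-1}$ is a tuple of integers $(n_y)$ indexed by $\Ob_{k-1}$. Let $\M(x,y)$ consist of $|n_y|$ points of $\R^{d_{k-1}}$, all framed according to the sign of $n_y$. This makes $x$ tight.

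Suppose we have a $(j+1)$-system with $[a_{j+1}]=\alpha_{j+1}$. For $j<i<k$ define
\[
N_i=\coprod_{|y|=j}\ \coprod_{|z|=i}\M(z,y)\times\{0\}\times\M(x,z)\ \subset\ \partial_i\E[j:k],
\]
labelled by $y$. These are framed neat submanifolds. By \eqref{eq:faces}, for $l<i$ both $N_i\cap\partial_l\E[j:k]$ and $N_l\cap\partial_i\E[j:k]$ are the union of the products
\[
\M(z',y)\times\{0\}\times\M(z,z')\times\{0\}\times\M(x,z),\qquad |z'|=l,\ |z|=i.
\]
The Thom maps of the $N_i$ are given by the formula \eqref{eq:thom}, so they glue to the map
\[
g=\delta_j\circ(\id\wedge a_{j+1})\colon(\partial\E[j:k])^+\to W_j.
\]
The composite $\Sigma\delta_j\circ\rho$ of consecutive maps in a cofibre sequence is null. By \eqref{eq:alpha}, the stable class of $\Sigma g\circ\sigma$ is $\Sigma\delta_j\circ\rho\circ\alpha_j=0$. Thus $g$ is stably null. Since $d_{j:k}\geq2(k-j)\geq k-j+1$, the homotopy groups of $W_j$ are stable in degrees up to $\dim S_j$. Hence $g$ extends to a map $\Gamma\colon\E[j:k]^+\to W_j$.

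Any such extension defines a map
\[
a(\Gamma)=\Gamma\cup\Cone(\id\wedge a_{j+1})\colon S_j\to K_j,
\]
which is a coextension in the sense of Toda \cite{Toda}. It satisfies $\rho\circ a(\Gamma)=(\id\wedge a_{j+1})\circ\sigma$. By \eqref{eq:alpha} and the exactness of
\[
\{S_j,W_j\}\to\{S_j,K_j\}\to\{S_j,S^{1+d_j}\wedge K_{j+1}\},
\]
the difference $\alpha_j-[a(\Gamma)]$ comes from $\{S_j,W_j\}$, and so is represented by an actual map $S_j\to W_j$. Add this map to $\Gamma$ on a small ball in the interior of $\E[j:k]$. We then have $[a(\Gamma)]=\alpha_j$.

Apply Lemma \ref{lem:fill} to $\Gamma$, and let $\M(x,y)$ be the part of the resulting manifold with label $y$. This gives a $j$-system. Its attaching map is $a_j=a(\theta_{x,j})$, and this is homotopic to $a(\Gamma)$ because $\theta_{x,j}$ is homotopic to $\Gamma$ relative to the boundary. The induction is complete.

\emph{Conclusion.} Take an $A$-system with $[a_A]=\alpha_A$. The $\M(x,y)$ may still meet moduli spaces of other objects of degree $k$. Translate all of the $\M(x,y)$ by the same large vector in the last coordinate $v_{k-1}$. This removes those intersections, preserves \eqref{eq:faces}, and changes $a_A$ by a homotopy. We now have an embedded flow category. The attaching map of $x$ is $a_A\wedge\id$, which is stably homotopic to $\alpha$ in the $(\Delta+k-1)$-skeleton, and hence homotopic to it by the Freudenthal theorem.
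\end{proof}

\subsection{Realizing a CW pair}

\begin{theorem}\label{thm:realize}
Let $\cC$ be an embedded flow category. Let $Y$ be a finite CW complex obtained from $|\cC|$ by attaching cells of dimensions between $\Delta+A$ and $\Delta+B$. Then there are an embedded flow category $\cD$ and a cellular homotopy equivalence $h\colon Y\to|\cD|$ such that
\begin{enumerate}
\item $\cC$ is a closed subcategory of $\cD$, and every object outside $\cC$ is tight;
\item $h$ restricts on $|\cC|$ to a shrinking map $\kappa$;
\item on cellular chains, $h$ is an isomorphism that carries basis to basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Attach the cells one at a time, in order of increasing dimension. Suppose that $h'\colon Y'\to|\cD'|$ has been constructed, and that the next cell $e$ has dimension $\Delta+k$ and attaching map $\phi$. If $k=A$ then $\phi$ is constant, and we add an isolated object $x$ of degree $A$. Otherwise we add the object $x$ given by Proposition \ref{prop:attach} for $\alpha=h'\circ\phi$.

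A homotopy in the $(\Delta+k-1)$-skeleton from $\kappa h'\phi$ to the attaching map of $x$, followed by the characteristic map of $x$, extends $\kappa h'$ over $e$. The extension is cellular, and sends $e$ to $x$ on chains if the cell of $x$ is suitably oriented. The final map $h$ satisfies (1)--(3). It is a homology isomorphism of simply connected complexes, and hence a homotopy equivalence.
\end{proof}

\section{Based chain complexes}
\label{sec:chain}

We now construct the chain complex of the category $\cD$ of Theorem \ref{thm:strong}, and a CW complex that realizes it.

\subsection{Changes of basis}
Call two bases of a free abelian group \emph{adjacent} if they can be ordered as $b_1,\dots,b_l$ and $b_1',\dots,b_l'$ in such a way that
\begin{equation}\label{eq:adjacent}
b_a'\in\pm b_a+\langle b_1,\dots,b_{a-1}\rangle\qquad\text{for all }a.
\end{equation}

We use the theorem of Carter and Keller \cite{CK} that every matrix in $\SL_3(\Z)$ is a product of at most $48$ elementary matrices. The passage to higher rank in the next lemma is the rank reduction argument of Tavgen \cite{Tavgen}; see also Dennis and Vaserstein \cite{DV}.

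\begin{lemma}\label{lem:bases}
Any two bases of a free abelian group of finite rank $l\neq2$ are the ends of a sequence of bases $\beta^0,\dots,\beta^{96}$ in which consecutive terms are adjacent.
\end{lemma}

\begin{proof}
The cases $l\leq1$ are trivial. Adjacency is insensitive to the signs of basis vectors, so we may assume that the transition matrix has determinant $1$. It is enough to show that $\SL_l(\Z)=(U^+U^-)^{48}$ for $l\geq3$, where $U^+$ and $U^-$ are the upper and lower unitriangular groups. For $l=3$ this follows from \cite{CK}.

Assume it for $l$, and let $S=(U^+U^-)^{48}\subset\SL_{l+1}(\Z)$. Let $H$ be the upper left copy of $\SL_l(\Z)$. Then $U^\pm=(U^\pm\cap H)V^\pm$, where $V^+$ and $V^-$ consist of the unitriangular matrices with off-diagonal entries only in the last column and the last row respectively. Both $V^+$ and $V^-$ are normalized by $H$. Moving the factors from $H$ to the left gives $S=H\,(V^+V^-)^{48}$, and so $HS=S$. In the same way $H'S=S$ for the lower right copy $H'$ of $\SL_l(\Z)$. Since $H$ and $H'$ generate $\SL_{l+1}(\Z)$, we get $S=\SL_{l+1}(\Z)$.
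\end{proof}

\subsection{A cylinder that collapses to both ends}
An \emph{elementary complex} is a based complex with two basis elements, $u$ and $\partial u$. Every finitely generated acyclic complex of free abelian groups is a direct sum of elementary complexes.

\begin{proposition}\label{prop:cylinder}
Let $m<n$. Let $C^1$ and $C^2$ be based complexes supported in degrees $m,\dots,n$, of total rank $N$ together, and let $f\colon C^1\to C^2$ be a quasi-isomorphism. Then there is a based complex $G$, containing $C^1\oplus C^2$ as a based subcomplex, such that
\begin{enumerate}
\item $G$ is supported in degrees $m,\dots,n+1$ and has rank at most $1544N$;
\item the map $(f,\id)\colon C^1\oplus C^2\to C^2$ extends to a quasi-isomorphism $g\colon G\to C^2$;
\item each of $(G,C^1)$ and $(G,C^2)$ has a collapsing scheme whose upper elements lie outside $C^1\oplus C^2$.
\end{enumerate}
\end{proposition}

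\begin{proof}
\emph{Step 1.} We construct a free complex $Q$ of rank at most $8N$, supported in degrees $m,\dots,n$, with no chain group of rank $2$. It comes with two decompositions
\begin{equation}\label{eq:Q}
Q=C^1\oplus F^1=C^2\oplus F^2,
\end{equation}
where $F^1$ and $F^2$ are sums of elementary complexes, and with a chain map $p\colon Q\to C^2$ that restricts to $f$ on $C^1$ and to the identity on $C^2$.

Start with the algebraic mapping cylinder $\Cyl$, where $\Cyl_k=C^1_k\oplus C^1_{k-1}\oplus C^2_k$ and
\[
\partial(a,b,c)=(\partial a+b,\,-\partial b,\,\partial c-fb),\qquad p(a,b,c)=fa+c.
\]
It has rank at most $2N$. For $i=1,2$ the quotient $\Cyl/C^i$ is free and acyclic, and so is a sum of elementary complexes. Lifting the upper generator of each summand splits the quotient map. This gives decompositions of the form \eqref{eq:Q} for $\Cyl$.

Let $T\subset\Cyl$ be the subcomplex spanned by $\Cyl_{n+1}$ and $\partial\Cyl_{n+1}$. Since $C^i_{n+1}=0$ and $\Cyl_{n+2}=0$, in each of the two decompositions $T$ is exactly the sum of the elementary summands in degrees $n+1$ and $n$. Also $p(T)=0$. So both decompositions and the map $p$ descend to $\Cyl/T$, which is supported in degrees $m,\dots,n$.

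Finally, for each $k$ such that $(\Cyl/T)_k$ has rank $2$, add three copies of an elementary complex that is non-zero in degree $k$ and is supported in $[m,n]$. This is possible as $m<n$. Include these summands in both $F^1$ and $F^2$, and extend $p$ by zero. The total rank grows by a factor of at most $4$, and the resulting complex $Q$ has the required properties. The map $p$ is a quasi-isomorphism, because the inclusion $C^2\to Q$ is one.

\emph{Step 2.} Let $r=96$. Let $\beta^0$ and $\beta^r$ be the bases of $Q$ given by the first and the second decomposition in \eqref{eq:Q}. Apply Lemma \ref{lem:bases} in each degree to obtain bases $\beta^0,\dots,\beta^r$, consecutive ones being adjacent in every degree.

Let $I$ be the unreduced cellular chain complex of the interval $[0,r]$, with vertices $[0],\dots,[r]$ and edges $e_1,\dots,e_r$. Put $G=I\otimes Q$, so that
\begin{equation}\label{eq:dG}
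\partial(e_s\otimes b)=[s]\otimes b-[s-1]\otimes b-e_s\otimes\partial b.
\end{equation}
Give $G$ the basis consisting of all $[s]\otimes b$ and all $e_s\otimes b$ with $b\in\beta^s$. Identify $C^1$ with $[0]\otimes C^1$ and $C^2$ with $[r]\otimes C^2$. The rank of $G$ is at most $(2r+1)\cdot8N=1544N$, which gives (1). For (2), let $g$ be the tensor product of the augmentation $I\to\Z$ with $p$.

\emph{Step 3.} For $(G,C^1)$, list first the pairs $([0]\otimes u,[0]\otimes\partial u)$ coming from the summands of $F^1$. Then, for $s=1,\dots,r$ in turn, list the pairs
\[
(e_s\otimes b,\ [s]\otimes b),\qquad b\in\beta^s.
\]
For $(G,C^2)$, list first the pairs $([r]\otimes u,[r]\otimes\partial u)$ coming from the summands of $F^2$. Then, for $s=r,\dots,1$ in turn and for each degree, order $\beta^{s-1}$ and $\beta^s$ in that degree as $(b_a)$ and $(b_a')$ satisfying \eqref{eq:adjacent}, and list the pairs
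\[
(e_s\otimes b_a',\ [s-1]\otimes b_a)
\]
in order of increasing $a$. In both lists every basis element of $e_s\otimes Q$ is an upper element, so the last term of \eqref{eq:dG} imposes no condition. The first two terms of \eqref{eq:dG}, together with \eqref{eq:adjacent}, show that both lists are collapsing schemes. None of their upper elements lies in $C^1\oplus C^2$.
\end{proof}

\subsection{From chain complexes to CW complexes}
The following is a relative, simply connected form of Wall's realization theorem for chain complexes \cite{WallFiniteness}, and the proof is his.

\begin{lemma}\label{lem:wall}
Let $X$ and $Y_0$ be finite CW complexes with no cells of dimension less than $2$ other than the basepoint, and let $\Phi_0\colon Y_0\to X$ be a cellular map. Let $G$ be a based complex supported in degrees at least $2$ that contains $C_*(Y_0)$ as a based subcomplex. Let $g\colon G\to C_*(X)$ be a quasi-isomorphism extending the chain map of $\Phi_0$. Then there are a CW complex $Y\supset Y_0$ with $C_*(Y)=G$ as based complexes, and a cellular homotopy equivalence $\Phi\colon Y\to X$ that extends $\Phi_0$ and induces $g$.
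\end{lemma}

\begin{proof}
We add the cells by induction on their dimension $k\geq2$. Suppose that those of dimension less than $k$ have been added, and that $\Phi$ has been extended over them so as to induce $g$. Consider the restriction $\phi\colon Y^{(k-1)}\to X^{(k)}$ of $\Phi$.

The algebraic mapping cone of the chain map of $\phi$ agrees with that of $g$ in degrees at most $k$, and vanishes in higher degrees. The cone of $g$ is acyclic. Hence $H_i(\phi)=0$ for $i<k$, and $H_k(\phi)$ is the group of $k$-cycles of the cone:
\[
H_k(\phi)=\{(z,c)\in G_{k-1}\oplus C_k(X)\mid\partial z=0,\ \partial c=gz\}.
\]
Both spaces are simply connected, so the relative Hurewicz map $\pi_k(\phi)\to H_k(\phi)$ is an isomorphism.

Let $e$ be a basis element of $G_k$ outside $C_*(Y_0)$. The cycle $(\partial e,ge)$ is then represented by maps $a\colon S^{k-1}\to Y^{(k-1)}$ and $b\colon D^k\to X^{(k)}$ with $b|_{S^{k-1}}=\phi\circ a$. Attach a $k$-cell along $a$ and extend $\Phi$ over it by $b$. This cell has cellular boundary $\partial e$, and $\Phi$ sends it to $ge$ on chains. The final map $\Phi$ is a homology isomorphism of simply connected complexes, and hence a homotopy equivalence.
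\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Take $A=m$ and $B=n+1$. Stabilize and perturb so that $\cC_1$ and $\cC_2$ are embedded with respect to the same $\mathbf{d}$, with all $d_j\geq2$. For each $j$ choose a large vector in $\R^{d_j}$, and translate the $v_j$-coordinate of every moduli space of $\cC_2$ by it. This is a further perturbation, after which the moduli spaces of $\cC_1$ and $\cC_2$ are disjoint. So $\cC_1\sqcup\cC_2$ is an embedded flow category, and
\[
|\cC_1\sqcup\cC_2|=|\cC_1|\vee|\cC_2|.
\]

Since $\dim|\cC_1|\leq\Delta+B-1$, the stable equivalence $f$ is represented by a cellular map $f\colon|\cC_1|\to|\cC_2|$. Apply Proposition \ref{prop:cylinder} to the induced quasi-isomorphism $C_*(\cC_1)\to C_*(\cC_2)$, obtaining $G$ and $g$. Shift $G$ up by $\Delta$, and apply Lemma \ref{lem:wall} with
\[
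X=|\cC_2|,\qquad Y_0=|\cC_1|\vee|\cC_2|,\qquad\Phi_0=f\vee\id.
\]
We get a CW complex $Y\supset Y_0$ with chain complex $G$, and a homotopy equivalence $\Phi\colon Y\to|\cC_2|$. The inclusions $j_1,j_2$ of $|\cC_1|,|\cC_2|$ into $Y$ satisfy $\Phi j_1=f=\Phi j_2f$. Hence $j_1\simeq j_2f$.

Now apply Theorem \ref{thm:realize} to $\cC_1\sqcup\cC_2$ and $Y$. It gives an embedded flow category $\cD$ with $C_*(\cD)=G$, in which $\cC_1$ and $\cC_2$ are closed subcategories and all other objects are tight. By Proposition \ref{prop:cylinder}(3), both $(C_*(\cD),C_*(\cC_1))$ and $(C_*(\cD),C_*(\cC_2))$ have collapsing schemes whose upper elements are tight. Lemma \ref{lem:collapse} gives $\cD\searrow\cC_1$ and $\cD\searrow\cC_2$, which is (1).

Composing the homotopy $j_1\simeq j_2f$ with the map $h\colon Y\to|\cD|$ gives (2). Statements (3) and (4) follow from Proposition \ref{prop:cylinder}(1), since each of the two sequences of collapses has length at most half the number of objects of $\cD$.
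\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the four moves preserves the stable homotopy type \cite{LS,JLS,LOS18}. Conversely, suppose that $\X(\cC_1)\simeq\X(\cC_2)$, and choose $m<n$ such that all objects have degree between $m$ and $n$. By Theorem \ref{thm:strong}, the two categories are connected by stabilizations, perturbations, elementary collapses and their inverses. Elementary collapses are handle cancellations (Section \ref{subsec:collapsing}), so $\cC_1$ and $\cC_2$ are move equivalent.
\end{proof}

\begin{remark}
The theorem of Carter and Keller is used only for the bound in Theorem \ref{thm:strong}(4). For everything else the length $r$ in Proposition \ref{prop:cylinder} may depend on $f$, and it is enough to know that elementary matrices generate $\SL_l(\Z)$. This is where the vanishing of the Whitehead group of the trivial group enters the proof.
\end{remark}

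\section{Consequences and sharpness}
\label{sec:sharp}

The extended Whitney trick and general handle cancellation preserve the stable homotopy type, so Theorem \ref{thm:strong} applies to them.

\begin{corollary}\label{cor:redundant}
Move equivalence is generated by stabilizations, perturbations and elementary collapses. In particular, every extended Whitney trick can be achieved by the other three flow category moves and their inverses.\qed
\end{corollary}

Every finite spectrum is the stable homotopy type of a framed flow category. This follows from \cite[Proposition 5.6]{LOS22} by shifting the grading, or from Theorem \ref{thm:realize} with $\cC$ empty. Combining it with Theorem \ref{thm:main} gives a complete description of the move equivalence classes.

\begin{corollary}
The Cohen--Jones--Segal construction induces a bijection from the set of move equivalence classes of framed flow categories to the set of homotopy types of finite spectra.\qed
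\end{corollary}

For example, the Khovanov flow categories of \cite{LS} associated to two links are move equivalent, in a given quantum degree, exactly when the Khovanov stable homotopy types agree in that degree.

We turn to the bounds in Theorem \ref{thm:strong}. Let $\cT_1$ and $\cT_3$ be the framed flow categories with two objects, of degrees $n$ and $n-1$, whose only moduli space is respectively one positively framed point, or two positively framed points and one negatively framed point. Both have contractible stable homotopy type.

A flow category move changes the number of objects by at most $2$. So at least $l-1$ moves are needed to connect $\cT_1$ to the disjoint union of $l$ copies of $\cT_1$. Here $N=2l+2$, so the bound in Theorem \ref{thm:strong}(4) is optimal up to the value of the constant. The next statement shows that $n+1$ cannot be replaced by $n$ in Theorem \ref{thm:strong}(3), for any $m<n$, even if expansions and collapses are allowed to alternate.

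\begin{proposition}
Any sequence of stabilizations, perturbations, elementary expansions and elementary collapses connecting $\cT_3$ to $\cT_1$ passes through a flow category with an object of degree greater than $n$.
\end{proposition}

\begin{proof}
Consider flow categories with no objects of degree greater than $n$. Call a non-empty set $S$ of objects of degree $n$ \emph{blocked} if there is no object $b$ of degree $n-1$ for which $\coprod_{a\in S}\M(a,b)$ is a single point. Then $\cT_3$ has a blocked set and $\cT_1$ has none. It suffices to show that the existence of a blocked set is invariant.

This is clear for stabilization and perturbation. Let $\cC$ be obtained from $\cD$ by an elementary collapse of $(x,y)$. No object of $\cC$ has a non-empty moduli space to $x$ or $y$, so a blocked set of $\cC$ is blocked in $\cD$. Conversely, let $S$ be blocked in $\cD$. It does not contain $y$, since $|y|<n$. It does not contain $x$, since otherwise $\coprod_{a\in S}\M(a,y)=\M(x,y)$ would be a single point. So $S$ is a blocked set of $\cC$.
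\end{proof}

\begin{thebibliography}{LOS22}

\bibitem[AB24]{AB}
M.~Abouzaid and A.~J.~Blumberg, \emph{Foundation of Floer homotopy theory I: Flow categories}, arXiv:2404.03193.

\bibitem[BH91]{BH}
H.-J.~Baues and M.~Hennes, \emph{The homotopy classification of $(n-1)$-connected $(n+3)$-dimensional polyhedra, $n\geq4$}, Topology \textbf{30} (1991), 373--408.

\bibitem[CK84]{CK}
D.~Carter and G.~Keller, \emph{Elementary expressions for unimodular matrices}, Comm. Algebra \textbf{12} (1984), 379--389.

\bibitem[Coh09]{Cohen}
R.~L.~Cohen, \emph{Floer homotopy theory, realizing chain complexes by module spectra, and manifolds with corners}, Algebraic topology, Abel Symp., vol.~4, Springer, 2009, pp.~39--59.

\bibitem[CJS95]{CJS}
R.~L.~Cohen, J.~D.~S.~Jones and G.~B.~Segal, \emph{Floer's infinite dimensional Morse theory and homotopy theory}, The Floer memorial volume, Progr. Math., vol.~133, Birkh\"auser, 1995, pp.~297--325.

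\bibitem[DV88]{DV}
R.~K.~Dennis and L.~N.~Vaserstein, \emph{On a question of M.~Newman on the number of commutators}, J. Algebra \textbf{118} (1988), 150--161.

\bibitem[Dro09]{Drozd}
Yu.~A.~Drozd, \emph{Matrix problems, triangulated categories and stable homotopy types}, arXiv:0903.5185.

\bibitem[HO26]{HO}
A.~Hedenlund and T.~P.~Oldervoll, \emph{Structured flow categories and twisted presheaves}, arXiv:2603.29576.

\bibitem[JLS17]{JLS}
D.~Jones, A.~Lobb and D.~Sch\"utz, \emph{Morse moves in flow categories}, Indiana Univ. Math. J. \textbf{66} (2017), 1603--1657.

\bibitem[Lau00]{Laures}
G.~Laures, \emph{On cobordism of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5667--5688.

\bibitem[LS14]{LS}
R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. \textbf{27} (2014), 983--1042.

\bibitem[LOS18]{LOS18}
A.~Lobb, P.~Orson and D.~Sch\"utz, \emph{Framed cobordism and flow category moves}, Algebr. Geom. Topol. \textbf{18} (2018), 2821--2858.

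\bibitem[LOS22]{LOS22}
A.~Lobb, P.~Orson and D.~Sch\"utz, \emph{A calculus for flow categories}, Adv. Math. \textbf{409} (2022), Paper No.~108665; arXiv:1710.01798.

\bibitem[Mil65]{Milnor}
J.~W.~Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\bibitem[Tav91]{Tavgen}
O.~I.~Tavgen, \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR-Izv. \textbf{36} (1991), 101--128.

\bibitem[Tod62]{Toda}
H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies, no.~49, Princeton University Press, 1962.

\bibitem[Wal66a]{WallFiniteness}
C.~T.~C.~Wall, \emph{Finiteness conditions for CW complexes. II}, Proc. Roy. Soc. London Ser. A \textbf{295} (1966), 129--139.

\bibitem[Wal66b]{WallFormal}
C.~T.~C.~Wall, \emph{Formal deformations}, Proc. London Math. Soc. (3) \textbf{16} (1966), 342--352.

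\bibitem[Whi50]{Whitehead}
J.~H.~C.~Whitehead, \emph{Simple homotopy types}, Amer. J. Math. \textbf{72} (1950), 1--57.

\end{thebibliography}

\end{document}
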